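# Upscaling precipitation and dissolution in porous media for all Damköhler numbers and large Péclet numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We upscale a pore scale model for precipitation and dissolution in a periodic porous medium, with an error bound that does not depend on the reaction rate and does not grow in time. Several ions are transported by a strong flow and react on the grains, where they form an immobile mineral with a multi-valued dissolution rate. The upscaled model contains the Taylor dispersion tensor of a passive tracer and the unmodified reaction law.

With $\varepsilon$ the scale parameter, we prove convergence for all Damköhler numbers and for Péclet numbers up to $\varepsilon^{-\gamma}$. Every $\gamma<2$ is admissible in two dimensions, and also in three dimensions if the longitudinal dispersion grows quadratically. For arbitrary three-dimensional flows we reach $\gamma<12/7$. An example shows that the result fails for $\gamma=2$. The main difficulty is that no moving frame follows both the ions and the mineral.

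## 1. Introduction

In this paper we ask for which flow and reaction rates the Darcy scale model for precipitation and dissolution of Knabner, van Duijn and Hengst [15] follows from the pore scale model of van Duijn and Pop [9]. Kumar, Neuss-Radu and Pop [17] derived the former from the latter for one mobile species, when convection, diffusion and reaction act on the same time scale. In applications these scales often differ by orders of magnitude. We give one error estimate in which the three scales vary independently.

The medium consists of a periodic solid and of pores filled by a moving fluid. The fluid carries ions, which can form a mineral layer on the solid. As in [17], the layer is too thin to change the pores. It dissolves at a constant rate for as long as it exists, which is expressed by a Heaviside graph. The Péclet number $\mathrm{Pe}$ and the Damköhler number $\mathrm{Da}$ compare convection and reaction with diffusion across the whole medium.

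The range of validity of upscaled models has been studied by formal expansions. For a passive solute these predict Taylor dispersion at $\mathrm{Pe}\sim\varepsilon^{-1}$ and a breakdown at $\mathrm{Pe}\sim\varepsilon^{-2}$, see [3]. For precipitation and dissolution, Battiato and Tartakovsky [4] give a phase diagram whose sufficient conditions include, in our notation, $\mathrm{Pe}<\varepsilon^{-2}$ and $\mathrm{Da}<\varepsilon^{-1}$. The breakdown of macroscopic models for fast, localized reactions is discussed in [5]. Dispersion with a changing geometry is treated formally in [18].

Rigorous results at high Péclet numbers are available for linear surface reactions, in a channel [20] and in periodic media [2]. A nonlinear drift without an immobile species is considered in [23]. Closest to our setting, Allaire and Hutridurga [1] treat a nonlinear isotherm when the bulk and surface species have the same mean drift. This assumption excludes an immobile mineral in a nonzero mean flow.

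For fixed Péclet and Damköhler numbers, corrector estimates are given in [13], and growing spherical grains are homogenized in [11, 12]. A fast reaction limit at the Darcy scale is obtained in [6].

We show that in the $L^1$ norm no condition on $\mathrm{Da}$ is needed. Fronts may be as thin as one pore, and the reaction may be much faster than the mixing inside a pore. In two dimensions, and for a class of three-dimensional flows, the condition on $\mathrm{Pe}$ is the formal one up to logarithms. To our knowledge, this is the first rigorous derivation of Taylor dispersion in a periodic porous medium with a nonlinear exchange between a drifting solute and an immobile phase. We assume equal diffusion coefficients for the ions and periodic conditions on the outer boundary.

The main obstacle is that two-scale convergence with drift needs a frame in which all unknowns vary slowly, and here there is none. We use instead that the total amount of reaction, integrated over all times, is bounded independently of $\mathrm{Pe}$ and $\mathrm{Da}$. If the reaction is slow on the pore scale, this bound gives spatial regularity of the discontinuous reaction rate. The macroscopic solution can then be corrected into an approximate microscopic one, and the $L^1$ contraction of [22] applies.

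If the reaction is fast, we compare two solutions in the same geometry but with different rates. A maximum principle for the time integral of their difference shows that the rate can be lowered into the slow regime at little cost. Integration in time is classical for Stefan problems [10]. Here it has to be combined with an estimate over each period in which the mineral is present, because the mineral can disappear and form again.

## 2. Setting of the model

Let $d\in\{2,3\}$ and $1/\varepsilon\in\mathbb N$. The unscaled pore space $F\subsetneq\mathbb R^d$ is open, connected and $\mathbb Z^d$-periodic, with smooth boundary and outer normal $\nu$. The solid may be connected or not. We set
$$Z=[0,1)^d,\qquad Y=F\cap Z,\qquad \Gamma_G=\partial F\cap Z,\qquad \sigma=|\Gamma_G|/|Y|.$$
Functions on $Y$ are always periodic. The medium is the torus $\Omega=\mathbb R^d/\mathbb Z^d$. Its pore space is $\Omega^\varepsilon=\varepsilon F/\mathbb Z^d$, with boundary $\Gamma_G^\varepsilon$.

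### 2.1 The micro scale model

The ion concentrations are $u^\varepsilon\in\mathbb R^N$, the mineral concentration is $v^\varepsilon$, and $n\in\mathbb R^N\setminus\{0\}$ is the stoichiometric vector. For $\mathrm{Pe}\ge0$ and $\mathrm{Da}>0$ we consider
$$
\begin{aligned}
\partial_tu^\varepsilon+\mathrm{Pe}\,\mathbf q(x/\varepsilon)\cdot\nabla u^\varepsilon&=\Delta u^\varepsilon&&\text{in }\Omega^\varepsilon,\\
-\partial_\nu u^\varepsilon&=\varepsilon n\,\partial_tv^\varepsilon&&\text{on }\Gamma^\varepsilon_G,\\
\partial_tv^\varepsilon=\mathrm{Da}\,(r(u^\varepsilon)-w^\varepsilon),\quad w^\varepsilon&\in H(v^\varepsilon)&&\text{on }\Gamma^\varepsilon_G,
\end{aligned}\tag{2.1}
$$
with initial values $u_I,v_I$. The Heaviside graph $H$ equals $\{0\}$ on negative numbers, $[0,1]$ at zero and $\{1\}$ on positive numbers. We decompose $u\in\mathbb R^N$ as $u=c+\zeta n$ with $c\in n^\perp$, and assume the following.

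- **(A.1)** The field $\mathbf q$ is smooth, periodic and divergence free, with $\mathbf q\cdot\nu=0$ on $\partial F$ and $|\mathbf q|\le1$.
- **(A.2)** The rate $r:\mathbb R^N\to[0,\infty)$ is nondecreasing in the direction $n$, and
$$r(c+\zeta n)-1=\rho(c,\zeta)\,(\zeta-\Psi(c)),$$
where $\Psi\in C^3(n^\perp)$ and $\rho$ is positive and locally Lipschitz.
- **(A.3)** On $\Omega$, the function $u_I$ is smooth, and $v_I$ is nonnegative and Lipschitz.

Periodic Stokes flows satisfy (A.1) after normalization. No constant below depends on $\mathbf q$, so the flow profile may also change with $\varepsilon$ and $\mathrm{Pe}$.

By the implicit function theorem, (A.2) holds for the mass action law $r(u)=\prod_i(u_i^+)^{n_i}$ with $n_i\ge1$. For $N=1$ it holds for the rates in [17], provided that $r$ is $C^2$ near the equilibrium value $u^*$ and $r'(u^*)>0$.

### 2.2 The variational formulation

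**Definition 2.1.** A weak solution of (2.1) is a triple $(u^\varepsilon,v^\varepsilon,w^\varepsilon)$ with the following properties on each interval $(0,T)$. The functions $u^\varepsilon$, $v^\varepsilon$ and $\partial_tv^\varepsilon$ are bounded, $u^\varepsilon\in L^2(0,T;H^1(\Omega^\varepsilon))^N$, and $\partial_tu^\varepsilon$ lies in the dual space. The initial conditions and the last line of (2.1) hold almost everywhere. For almost every $t$ and all $\varphi\in H^1(\Omega^\varepsilon)$,
$$
\langle\partial_tu_i^\varepsilon,\varphi\rangle+\int_{\Omega^\varepsilon}\big(\nabla u_i^\varepsilon\cdot\nabla\varphi+\mathrm{Pe}\,\mathbf q(x/\varepsilon)\cdot\nabla u_i^\varepsilon\,\varphi\big)=-\varepsilon n_i\int_{\Gamma_G^\varepsilon}\partial_tv^\varepsilon\,\varphi .
$$

## 3. The macroscopic model and the main result

Let $P=\varepsilon\mathrm{Pe}$ be the pore Péclet number and $\bar{\mathbf q}$ the mean of $\mathbf q$ over $Y$. Put $b=P\mathbf q$ and $\bar b=P\bar{\mathbf q}$. The functions $\chi_i$ are the periodic solutions with mean zero of
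$$
b\cdot(e_i+\nabla\chi_i)-\Delta\chi_i=\bar b_i\ \text{ in }Y,\qquad \nu\cdot(e_i+\nabla\chi_i)=0\ \text{ on }\Gamma_G. \tag{3.1}
$$
The dispersion tensor is
$$
S_{ij}=\frac1{|Y|}\int_Y(e_i+\nabla\chi_i)\cdot(e_j+\nabla\chi_j).\tag{3.2}
$$
With $C$ depending only on $F$,
$$C^{-1}I\le S\le C(1+P)^2I.\tag{3.3}$$
The upper bound follows by testing (3.1) with $\chi_i$. The lower bound holds because $F$ is connected, so that $\min_\varphi\int_Y|\xi+\nabla\varphi|^2>0$ for $\xi\ne0$.

The macroscopic model, posed on $\Omega$ with initial values $u_I,v_I$, is
$$
\begin{aligned}
\partial_t(u+\sigma nv)+\mathrm{Pe}\,\bar{\mathbf q}\cdot\nabla u&=\nabla\cdot(S\nabla u),\\
\partial_tv=\mathrm{Da}\,(r(u)-w),\qquad w&\in H(v).
\end{aligned}\tag{3.4}
$$
Weak solutions are defined as in Definition 2.1.

A fast reaction need not cover a grain uniformly. We therefore compare $v$ with the function $\langle v^\varepsilon\rangle$ that, in each cell $\varepsilon(j+Z)$, equals the mean of $v^\varepsilon$ over the part of $\Gamma^\varepsilon_G$ in that cell. The error is
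$$E^\varepsilon(t)=\|u^\varepsilon(t)-u(t)\|_{L^1(\Omega^\varepsilon)}+\|\langle v^\varepsilon\rangle(t)-v(t)\|_{L^1(\Omega)}.$$
Finally, let $M=S^{-1}\bar b\cdot\bar b$, so that $M\le CP^2$, and set
$$
K=\begin{cases}\log(e+P),&d=2,\\ \log(e+P)+M^{1/5},&d=3.\end{cases}\tag{3.5}
$$

**Theorem 3.1.** *Assume (A.1)–(A.3). Problems (2.1) and (3.4) have unique weak solutions. There is a constant $C$, depending only on $F,n,r,u_I,v_I$, such that for all $\varepsilon$, $\mathrm{Pe}\ge0$, $\mathrm{Da}>0$ and $t>0$,*
$$
E^\varepsilon(t)\le C\log\frac e\varepsilon\;\Big[K\Big(\varepsilon+\varepsilon^2\mathrm{Pe}+\frac{\varepsilon^2}t\Big)\Big]^{1/4}.\tag{3.6}
$$
*In particular, let $\mathrm{Pe}\le\varepsilon^{-\gamma}$ with $\gamma\geq0$. Then*
$$\sup_{\mathrm{Da}>0}\ \sup_{t\ge\varepsilon^\gamma}E^\varepsilon(t)\to0\qquad\text{as }\varepsilon\to0$$
*in each of the following cases:*

1. *$d=2$ and $\gamma<2$;*
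2. *$d=3$, $\gamma<2$, and $M$ remains bounded;*
3. *$d=3$ and $\gamma<12/7$.*

The Taylor dispersion regime $\gamma=1$ is thus covered for every flow. Boundedness of $M$ means $S\ge C^{-1}\bar b\otimes\bar b$, which is Taylor's quadratic growth of the longitudinal dispersion. The term $\varepsilon^2/t$ allows for initial data out of chemical equilibrium.

Section 8 shows that $\gamma=2$ cannot be admitted. We do not claim that the exponent $1/4$ is optimal, and the range $12/7\le\gamma<2$ remains open for general three-dimensional flows.

## 4. Uniform estimates

In Sections 4–7 we use pore units, that is, the variables $t/\varepsilon^2$ and $x/\varepsilon$, again called $t$ and $x$. We put
$$L=1/\varepsilon,\qquad k=\varepsilon^2\mathrm{Da},\qquad \delta=\frac{1+P}L,\qquad \ell=\log(eL),$$
$$\mathcal L=b\cdot\nabla-\Delta,\qquad \bar{\mathcal L}=\bar b\cdot\nabla-S:\nabla^2.$$
The domains become $F_L$, $\Gamma_L$ and $\mathbb T_L=\mathbb R^d/L\mathbb Z^d$. Macroscopic unknowns carry a bar.

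We write $\|\cdot\|$ for the $L^1$ norm on $F_L$ or $\mathbb T_L$, or the total variation of a measure, divided by $L^d$. The norm $\|\cdot\|_\Gamma$ on $\Gamma_L$ and all $L^2$ integrals over $F_L$ are normalized in the same way. Further,
$$[\![\varphi]\!]=\int_0^\infty\|\varphi(t)\|\,dt,\qquad D_h\varphi=\varphi(\cdot+h)-\varphi,\qquad \nabla_*=S^{1/2}\nabla,\qquad |h|_*=|S^{-1/2}h|.$$
By (3.3), $|h|/L\le C\delta|h|_*$. The lattice point $[x]$ is defined by $x\in[x]+Z$. Constants $C$ have the dependence stated in Theorem 3.1. For fixed parameters we freely use the classical regularity theory of linear equations [19].

### 4.1 The supersaturation

Write $u=c+\zeta n$. The component $c$ solves $(\partial_t+\mathcal L)c=0$ with $\partial_\nu c=0$, and $\bar c$ solves $(\partial_t+\bar{\mathcal L})\bar c=0$. Both take values in the compact convex hull $\mathcal C$ of the range of the initial value $c_0$.

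Define the supersaturation $s=\zeta-\Psi(c)$, and let $R(s,c)=r(u)-1$. Since $r\ge0$, we have $v\ge0$. Since $\partial_tv=0$ almost everywhere on $\{v=0\}$, the law for the mineral is equivalent to
$$v\ge0,\qquad\partial_tv=f_k(s,v,c):=k\big(R(s,c)^+-R(s,c)^-1_{\{v>0\}}\big).\tag{4.1}$$
By the chain rule, the two models become
$$(\partial_t+\mathcal L)s=g\ \text{ in }F_L,\qquad-\partial_\nu s=\partial_tv=f_k(s,v,c)\ \text{ on }\Gamma_L,\tag{4.2}$$
$$(\partial_t+\bar{\mathcal L})\bar s=\bar g-\sigma\partial_t\bar v,\qquad\partial_t\bar v=f_k(\bar s,\bar v,\bar c)\ \text{ in }\mathbb T_L,\tag{4.3}$$
where
$$g=\sum_i\Psi''(c)[\partial_ic,\partial_ic],\qquad \bar g=\operatorname{tr}G,\qquad G_{ij}=\Psi''(\bar c)[\nabla_{*i}\bar c,\nabla_{*j}\bar c].$$
This reduction is familiar from [15, 8], and $\bar g$ is the mixing-induced reaction rate of [8]. The initial values $s_0,v_0$ are bounded and have Lipschitz constant $C/L$. We abbreviate $f=\partial_tv$ and $\bar f=\partial_t\bar v$.

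We have $fs\ge0$. The maximum principle for $\zeta$ therefore gives $|\zeta|\le\max(\|\zeta_0\|_\infty,\max_{\mathcal C}|\Psi|)$ in both models, so $s$ and $\bar s$ stay in a fixed interval. Outside that interval we redefine $R$ by keeping $R/s$ constant in $s$. This does not change the solutions. Now $R$ is nondecreasing and Lipschitz in $s$, and for some $a>0$,
$$a\le R(s,c)/s\le a^{-1},\qquad|R(s,c)-R(s,c')|\le C|s||c-c'|.\tag{4.4}$$
Hence $f_k$ is nondecreasing in $s$ and nonincreasing in $v$, and
$$|f_k(s,v,c)-f_k(s',v,c')|\le Ck|s-s'|+C|c-c'|\,|f_k(s,v,c)|.\tag{4.5}$$

For a given input $R(t)$, equation (4.1) is solved by the reflection $v=y+\max_{[0,t]}y^-$, where $y=v_0+k\int_0^tR$. We have $\partial_tv\ge kR$, with equality where $v>0$. Two solutions therefore satisfy $\partial_t|v_1-v_2|\le k|R_1-R_2|1_{\{v_1+v_2>0\}}$. A nonnegative function can decrease by at most its initial value plus its total increase, so
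$$\int_0^T|\partial_tv_1-\partial_tv_2|\le|v_1(0)-v_2(0)|+2k\int_0^T|R_1-R_2|1_{\{v_1+v_2>0\}}.\tag{4.6}$$
Estimates of this type are standard for hysteresis operators [7].

We shall also use (4.2) with other prescribed functions $c$ and $g$.

**Lemma 4.1.** *Let $c$ be Hölder continuous with values in $\mathcal C$, and let $g$ be bounded. Then (4.2) has a unique solution. The functions $s,v$ are Hölder continuous, and*
$$\sup_t\|s(t)\|+[\![f]\!]_\Gamma\le2\big(\|s_0\|+[\![g]\!]\big).\tag{4.7}$$
*Suppose that $(\partial_t+\mathcal L)s'=g'$ and $-\partial_\nu s'=\partial_tv'=f_k(s',v',c)+e$, with bounded $g',e$ and $v'\geq 0$. Then*
$$\|(s-s')(t)\|+\|(v-v')(t)\|_\Gamma\le\|s_0-s_0'\|+\|v_0-v_0'\|_\Gamma+[\![g-g']\!]+2[\![e]\!]_\Gamma.\tag{4.8}$$
*The same holds for (4.3), with $\|\cdot\|_\Gamma$ replaced by $\sigma\|\cdot\|$.*

*Proof.* On a short interval $(0,T)$, the linear map from the flux $f$ to the trace of $s$ has norm $O(\sqrt T)$ in both $L^1$ and $L^\infty$. By (4.6), composing it with the reflection gives an $L^1$ contraction on a ball of $L^\infty$. As $R$ is globally Lipschitz, the construction can be repeated with a fixed $T$. A bounded flux gives a Hölder continuous $s$, and the reflection formula gives the same for $v$.

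Testing with a regularized sign of $s$ yields $\frac d{dt}\|s\|+\|f\|_\Gamma\le\|g\|$, which proves (4.7). For (4.8), test the differences with regularized signs, as in [22, 17], and use that by monotonicity
$$\big(f_k(s,v,c)-f_k(s',v',c)\big)\big(\operatorname{sgn}(v-v')-\operatorname{sgn}(s-s')\big)\le0.$$
The drift contributes nothing, by (A.1). The proof for (4.3) is the same. ∎

For fixed parameters $\nabla c$ is bounded, so the lemma gives the existence and uniqueness stated in Theorem 3.1. The energy identities for $c$ and $\bar c$ give $[\![g]\!]+[\![\bar g]\!]\le C$. Hence
$$[\![f]\!]_\Gamma+[\![\bar f]\!]\le C\qquad\text{and}\qquad E^\varepsilon\le C.\tag{4.9}$$
If $(s',v')$ solves (4.2) with data $(c',g')$ and $\|s_0'\|+[\![g']\!]\le C$, then (4.5) and (4.7) show that (4.8) holds with
$$[\![e]\!]_\Gamma\le C\|c-c'\|_\infty.\tag{4.10}$$

### 4.2 The cell problems

Let $\Phi(x)=x+\chi(x)$, so that $\mathcal L\Phi=\bar b$ and $\partial_\nu\Phi=0$. For $\xi\in\mathbb R^d$ put $\Phi_\xi=\xi\cdot\Phi$, $\chi_\xi=\xi\cdot\chi$ and $\lambda_\xi=S\xi\cdot\xi$. Let $\psi_\xi$ be the periodic solution with mean zero of
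$$\mathcal L\psi_\xi=|\nabla\Phi_\xi|^2-\lambda_\xi,\qquad\partial_\nu\psi_\xi=0.$$
A superscript $\dagger$ denotes the same objects for the flow $-b$. Adding the equations for $\Phi_\xi$ and $\Phi_\xi^\dagger$ and testing with $\Phi_\xi-\Phi_\xi^\dagger$ shows that $S^\dagger=S$.

**Lemma 4.2.** *For both flows $\pm b$ and all $\xi$, we have $\|\chi_\xi\|_\infty^2+\|\psi_\xi\|_\infty\le CK\lambda_\xi$.*

*Proof.* We first recall Stampacchia's argument [25]. Let $\eta\in H^1(Y)$ and $m=|\{\eta>0\}|\le|Y|/2$. Suppose that each $\varphi=(\eta-\theta)^+$ with $\theta\ge0$ satisfies $\int|\nabla\varphi|^2\le\int(H_0\varphi+H_1|\nabla\varphi|)$. Then
$$\eta\le C(H_0m^{2/d}+H_1m^{1/d}).\tag{4.11}$$
Indeed, let $m_\theta=|\{\eta>\theta\}|$ and $y(\theta)=\int\varphi$. The Sobolev inequality gives $y\le Cm_\theta^{1/d}\int|\nabla\varphi|$. With the Cauchy–Schwarz inequality, this yields $y\le C(H_0m^{1/d}+H_1)m_\theta^{1+1/d}$. Since $y'=-m_\theta$, integration gives (4.11).

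Take $|\xi|=1$ and drop the index. It suffices to bound oscillations, so we normalize $\chi$ and $\psi$ to have median zero. Put $\beta=\bar b\cdot\xi$, and note that $\beta^2\le M\lambda$. Successive $H^1$, $H^2$ and $W^{2,6}$ estimates give $\|\nabla\chi\|_\infty\le C(1+P)^3$ and then $\|\nabla\psi\|_\infty\le C(1+P)^8$. Since $\mathcal L(-\psi)\le\lambda$, (4.11) gives $-\psi\le C\lambda$.

Let $\Theta=C_1K$ with $C_1$ large. Let $(\eta,\theta)$ be one of the pairs $(\pm\chi,\sqrt{\Theta\lambda})$ and $(\psi,\Theta\lambda)$, and put $\varphi=\min(\eta^+/\theta,1)$. Then
$$\|\varphi\|_{H^1(Y)}^2\le C\int_Y|\nabla\varphi|^2\le C/\Theta.$$
For $\pm\chi$ this follows from (3.2), and for $\psi$ by testing its equation with $\varphi$. Extend $\varphi$ to the unit torus with comparable $H^1$ and Lipschitz norms.

On the two-dimensional torus, a function with Lipschitz constant $C(1+P)^8$ that takes the value $1$ has squared $H^1$ norm at least $1/(C\log(e+P))$. Indeed, it exceeds $1/2$ on a disc of radius $C^{-1}(1+P)^{-8}$, and one applies $\|\cdot\|_{L^p}\le C\sqrt p\,\|\cdot\|_{H^1}$ with $p=2\log(e+P)$. If $d=2$ and $C_1$ is large, it follows that $\eta<\theta$, and the proof is complete.

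Let $d=3$, and let $O$ be a component of $\{\eta>\theta\}$ in $\bar F$. If $\operatorname{diam}O\ge1/2$, then $O$ meets all planes perpendicular to some coordinate axis over an interval of length $1/4$. Integrating the two-dimensional bound over these planes gives a contradiction for large $C_1$. (A related use of connected level sets appears in [24].) Thus $\operatorname{diam}O<1/2$, and the Sobolev inequality gives $|O|^{1/3}\le C/\Theta$.

Fix $x_0\in O$ and put $\Phi_0=\Phi-\xi\cdot x_0$. If $\eta=\pm\chi$, then $\mathcal L(\pm\Phi_0)\le|\beta|$, and $\pm\Phi_0\le\theta+1$ on the relative boundary of $O$. Applying (4.11) to $(\pm\Phi_0-\theta-1)^+1_O$ and using $M\le\Theta^5$, we find
$$|\chi|\le\sqrt{\Theta\lambda}+2+C|\beta|\Theta^{-2}\le C\sqrt{\Theta\lambda}.$$
If $\eta=\psi$, then $\mathcal L(\psi+\Phi_0^2/2)=\beta\Phi_0-\lambda\le C|\beta|\sqrt{\Theta\lambda}$ in $O$, and $\psi+\Phi_0^2/2\le C\Theta\lambda$ on its relative boundary. The same argument gives $\psi\le C\Theta\lambda+C|\beta|\sqrt{\Theta\lambda}\,\Theta^{-2}\le C\Theta\lambda$. ∎

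From now on we absorb the constant of Lemma 4.2 into $K$. In particular, $|\chi|_*^2\le dK$ and $|\chi|/L\le C\sqrt K\delta$. We also assume $\delta\le1$, since otherwise (3.6) follows from (4.9).

### 4.3 The linear transport problem

Let $\mathcal P_t$ be the Neumann semigroup of $\mathcal L$, and $p_t(x,x')$ its kernel on $F$. The kernel has integral one in each variable. For fixed $P$ it has Gaussian tails, so it represents solutions of polynomial growth. In Duhamel's formula, a flux $-\partial_\nu s=f$ acts as the source measure $-f\,dS$, where $dS$ is surface measure.

**Lemma 4.3.** *For $t\ge1$ and $x,x'\in\bar F$,*
$$\Big|\sum_{j\in\mathbb Z^d}p_t(x,x'+j)-|Y|^{-1}\Big|\le Ce^{-t/C},\tag{4.12}$$
$$\int_Fp_t(x,x')\,|x-x'-\bar bt|_*^2\,dx\le C(t+K),\tag{4.13}$$
$$\int_0^t\int_{\partial F}p_\tau(x,x')\,dS(x)\,d\tau\le Ct.\tag{4.14}$$

*Proof.* On $Y$ the drift drops out of the energy identity, for both $\mathcal L$ and its adjoint $\mathcal L^\dagger$. Nash's argument [21] and the Poincaré inequality therefore give (4.12), with constants independent of $b$.

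For each constant $y$, the function $(\Phi^\dagger_\xi+t\,\bar b\cdot\xi-y)^2+2\lambda_\xi t+2\psi^\dagger_\xi$ solves the homogeneous Neumann problem for $\partial_t+\mathcal L^\dagger$. Hence
$$\int_Fp_t(x,x')\big(\Phi_\xi^\dagger(x)-\Phi_\xi^\dagger(x')-t\,\bar b\cdot\xi\big)^2dx\le2\lambda_\xi(t+2K).$$
Summing over $\xi=S^{-1/2}e_i$ and using the bound for $\chi^\dagger$ gives (4.13).

Let $\eta$ be a periodic solution of $\mathcal L^\dagger\eta=-\sigma$ with $\partial_\nu\eta=1$. By the $W^{1,1}$ trace inequality and (4.11), its oscillation is at most $C$. Duhamel's formula for $\sigma t+\eta$ bounds the left side of (4.14) by $\sigma t+\operatorname{osc}\eta$. ∎

Fix $T_0=C_0\ell$, with $C_0\ge1$ so large that the exponential in (4.12) is at most $1/L$ for $t\ge T_0$.

We transfer functions from $\mathbb T_L$ to $\bar F_L$ by harmonic coordinates (see [16]), with an additional shift:
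$$\varphi^z(x)=\varphi(\Phi(x)+z),\qquad z\in Z.$$
The matrix $B=S^{-1/2}(\nabla\Phi_i\cdot\nabla\Phi_j)_{ij}S^{-1/2}$ is nonnegative and has mean $I$, so $\int_Y|B|\le C$. The chain rule gives
$$(\partial_t+\mathcal L)\varphi^z=\big((\partial_t+\bar{\mathcal L})\varphi\big)^z+(I-B):(\nabla_*^2\varphi)^z,\qquad\partial_\nu\varphi^z=0.\tag{4.15}$$
Since $\Phi(x+j)=\Phi(x)+j$ for $j\in\mathbb Z^d$, every periodic measure $\omega$ on $\bar F$ satisfies
$$\int_Z\|\varphi^z\omega\|\,dz=|\omega|(Z)\,\|\varphi\|.\tag{4.16}$$
This identity lets us evaluate the discontinuous function $\bar f$ on the grains.

**Lemma 4.4.** *(i) Let $\omega$ be a periodic measure on $\bar F$ with $\omega(Z)=0$ and $|\omega|(Z)\le C$. Let $\varphi(t,x)$ be a function on $(0,\infty)\times\mathbb T_L$ with $[\![D_h\varphi]\!]\le A(1+|h|_*)$ for all $h$. Then*
$$\int_Z[\![\mathcal P_{T_0}(\varphi^z\omega)]\!]\,dz\le C\delta[\![\varphi]\!]+CA\sqrt{\ell K}.$$
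*(ii) Let $\varphi\in L^1(F_L)$, and let $\langle\varphi\rangle$ be its mean over the fluid part of each cell. For $\tau\ge T_0$,*
$$\|\mathcal P_\tau\varphi-\langle\varphi\rangle\|\le C\delta\|\varphi\|+C(1+P)(\tau+K)\max_i\|D_{e_i}\varphi\|.$$

*Proof.* (i) In $\int p_{T_0}(x,x')\varphi(\Phi(x')+z)\,\omega(dx')$, replace $\Phi(x')$ by $\Phi(x)-\bar bT_0$. The result is a translate of $\varphi$, evaluated at $\Phi(x)+z$, multiplied by $\mathcal P_{T_0}\omega(x)$. By (4.12) and (4.16), it contributes at most $C\delta[\![\varphi]\!]$.

To bound the replacement error, sum over simultaneous lattice translations of $x$ and $x'$, and integrate in $z$ and $t$. This gives at most
$$\int_{\bar F\cap Z}|\omega|(dx')\int_Fp_{T_0}(x,x')\,[\![D_{\Phi(x)-\Phi(x')-\bar bT_0}\varphi]\!]\,dx\le CA\sqrt{T_0+K},$$
by (4.13) and $|\chi|_*^2\le dK$.

(ii) In $\int p_\tau(x,x')\varphi(x')\,dx'$, replace $\varphi(x')$ by $\varphi(x'+[x]-[x'])$. By (4.12), the result differs from $\langle\varphi\rangle$ by at most $C\delta\|\varphi\|$ in norm. For $h\in\mathbb Z^d$, with $j$ running over the cells of $F_L$,
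$$\sum_j|D_h\varphi(x'+j)|\le|h|\sum_i\sum_j|D_{e_i}\varphi(x'+j)|.$$
The replacement error is therefore at most $\sum_i\|D_{e_i}\varphi\|$ times
$$\sup_{x'}\int_Fp_\tau(x,x')\,\big|[x]-[x']\big|\,dx.$$
By (4.13) and (3.3), this supremum is at most $C(1+P)(\tau+K)$. ∎

### 4.4 The conserved components

Write $c_0=\sum_jc_je^{i\xi_j\cdot x}$ with $\xi_j=2\pi j/L$, and put $\lambda_j=\lambda_{\xi_j}$. Then $\sum_j(1+|j|^2)|c_j|\le C$ and $\lambda_j\le C\delta^2|j|^2$, and
$$\bar c=\sum_jc_j\exp\big(i\xi_j\cdot(x-\bar bt)-\lambda_jt\big).$$
Each function $\sqrt{\lambda_j}\,e^{-\lambda_jt}$ has norm at most one in $L^2(0,\infty)$. Termwise differentiation therefore gives
$$\|\nabla\bar c\|_\infty+\int_0^\infty\|\nabla G\|_\infty\,dt\le\frac CL,\qquad\|\partial_t\bar c\|_\infty+\int_0^\infty\|\partial_tG\|_\infty\,dt\le C\delta.\tag{4.17}$$
Moreover $|G|\le\varpi(t):=C\sum_j|c_j|\lambda_je^{-2\lambda_jt}$, and
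$$\varpi'\le0,\qquad\varpi(0)\le C\delta^2,\qquad\int_0^\infty\varpi\le C.\tag{4.18}$$
Applying (4.8) and (4.10) to a translate of the macroscopic solution, we obtain
$$\|D_h\bar s(t)\|+\|D_h\bar v(t)\|\le C|h|/L\qquad(t\ge0,\ h\in\mathbb R^d).\tag{4.19}$$

Let $g_z=B:G^z$. This is the expression for $g$ with $c$ replaced by $\bar c^z$.

**Lemma 4.5.** *For all $z\in Z$, we have $\|c-\bar c^z\|_\infty+[\![g-g_z]\!]\le C\sqrt K\delta$.*

*Proof.* Fix $\xi=\xi_j\ne0$, drop the indices, and put $\kappa=K\lambda$. Let
$$W_1=\mathcal P_te^{i\xi\cdot x},\qquad W=\exp\big(i\Phi_\xi+i\xi\cdot(z-\bar bt)-\lambda t\big).$$
We claim that, with norms over all positive times,
$$\|W_1-W\|_\infty+\|\nabla(W_1-W)\|_{L^2}\le C\sqrt\kappa.\tag{4.20}$$
For $\kappa\ge1$ this follows from the separate bounds for $W_1$ and $W$.

Let $\kappa\le1$, $m=|\nabla\Phi_\xi|^2$ and $\eta=W_1-(1-\psi)W$. Then $\partial_\nu\eta=0$, $|\eta(0)|\le C\sqrt\kappa$, and
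$$(\partial_t+\mathcal L)\eta=\big(\psi(m-\lambda)-2i\nabla\psi\cdot\nabla\Phi_\xi\big)W.$$
We have $|\psi|\le\kappa$ and $|\nabla\psi|^2=\psi(m-\lambda)-\mathcal L(\psi^2/2)$. Young's inequality yields
$$|(\partial_t+\mathcal L)\eta|\le e^{-\lambda t}\big(6\sqrt\kappa\,\lambda+\mathcal L\varphi\big),\qquad\varphi=3\sqrt\kappa\,\psi-\frac{\psi^2}{2\sqrt\kappa},\qquad|\varphi|\le4\sqrt\kappa.$$
Thus $e^{-\lambda t}\varphi+\sqrt\kappa\,(C-10e^{-\lambda t})$ is a supersolution, and $|\eta|\le C\sqrt\kappa$.

Since $\mathcal L\varphi$ has mean zero, we also have $[\![(\partial_t+\mathcal L)\eta]\!]\le C\sqrt\kappa$. The energy identity now gives $\|\nabla\eta\|_{L^2}^2\le C\kappa$. Finally, $\int_Y|\nabla\psi|^2\le C\kappa\lambda$ implies $\|\nabla(\psi W)\|_{L^2}^2\le C\kappa$. This proves (4.20).

Summation over $j$ gives $\|c-\bar c^z\|_\infty+\|\nabla(c-\bar c^z)\|_{L^2}\le C\sqrt K\delta$. Both gradients are bounded in $L^2$, and $\Psi''$ is Lipschitz on $\mathcal C$. The estimate for $g-g_z$ follows. ∎

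## 5. Slow reactions

In this section $k\ell\le1$. Put $\mu=\bar g-\sigma\bar f$, so that $(\partial_t+\bar{\mathcal L})\bar s=\mu$ and $[\![\mu]\!]\le C$. With $\Delta_*=S:\nabla^2$, define
$$\hat s=e^{\Delta_*}\bar s,\qquad\hat\mu=e^{\Delta_*}\mu,\qquad\alpha=\sqrt{k\ell}+\delta.$$

**Lemma 5.1.** *For all $h\in\mathbb R^d$,*
$$[\![\nabla_*^2\hat s]\!]+[\![\hat s-\bar s]\!]\le C\ell,\tag{5.1}$$
$$[\![D_h\bar f]\!]+[\![D_hG]\!]+\ell^{-1}[\![D_h\nabla_*^2\hat s]\!]\le C\alpha(1+|h|_*),\qquad[\![\hat\mu-\mu]\!]\le C\alpha.\tag{5.2}$$

*Proof.* The operator $\nabla_*^2e^{\tau\Delta_*}$ has norm at most $C\tau^{-1}e^{-\tau/(CL^2)}$ on $L^1(\mathbb T_L)$. The factor $\tau^{-1}$ comes from the Gaussian kernel. The exponential comes from the Fourier series for $\tau\ge L^2$, using $S\ge C^{-1}I$. The drift only translates, so Duhamel's formula gives
$$[\![\nabla_*^2e^{\tau\Delta_*}\bar s]\!]\le C(\ell+|\log\tau|)\big(\|s_0\|+[\![\mu]\!]\big),\qquad0<\tau\le1.\tag{5.3}$$
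As $\hat s-\bar s=\int_0^1\Delta_*e^{\tau\Delta_*}\bar s\,d\tau$, this proves (5.1).

Next we need a localized Landau inequality; see [14] for related weighted inequalities. Let $\varphi$ be smooth on the torus and $\partial=h\cdot\nabla$. For every measurable set $A$ and every $\theta>0$,
$$\int_A|\partial\varphi|\le\theta\int_A|\varphi|+\frac3\theta\int|\partial^2\varphi|.\tag{5.4}$$
To prove it, put $Q=\eta+\theta^2\varphi^2+(\partial\varphi)^2$ with a constant $\eta>0$. Expanding $\int\partial(\varphi\,\partial\varphi\,Q^{-1/2})=0$ gives
$$\int(\partial\varphi)^4Q^{-3/2}\le\theta^{-1}\int|\partial^2\varphi|.$$
Let $\eta\to0$. Where $|\partial\varphi|>\theta|\varphi|$, the integrand on the left is then at least $|\partial\varphi|/3$, and (5.4) follows.

Let $A=\{\bar v>0\}$. On this set $|\bar f|\ge ak|\bar s|$. By (4.9) and (5.1), $k[\![1_A\hat s]\!]\le C$. Apply (5.4) to $\hat s(t)$ with $\theta=|h|_*\sqrt{k\ell}$, integrate in time, and use Taylor's formula and (5.1). With $X=\sqrt{k\ell}\,(1+|h|_*)$, the result is
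$$k[\![1_AD_{\pm h}\bar s]\!]\le k[\![1_A\,h\cdot\nabla\hat s]\!]+Ck\ell(1+|h|_*^2)\le C(X+X^2).$$
Now apply (4.6) to $\bar v$ and its translate. By (4.4),
$$[\![D_h\bar f]\!]\le\|D_hv_0\|+C\|D_h\bar c\|_\infty[\![\bar f]\!]+Ck\sum_\pm[\![1_AD_{\pm h}\bar s]\!]\le C(\delta|h|_*+X+X^2).$$
The left side is also at most $C$, so the term $X^2$ can be omitted.

The bound for $D_hG$ follows from (4.17), and hence $[\![D_h\mu]\!]\le C\alpha(1+|h|_*)$. Integration against the Gaussian kernel bounds $\hat\mu-\mu$. Estimate (5.3), applied to $D_h\bar s$, bounds $D_h\nabla_*^2\hat s$. ∎

**Lemma 5.2.** *If $k\ell\le1$, then for all $t\ge0$,*
$$\|s(t)-\bar s(t)\|+\|\langle v\rangle(t)-\bar v(t)\|\le C\ell^2\sqrt K\,(\sqrt k+\delta).$$

*Proof.* We collect the oscillating defects of $\hat s^z$ in the measure
$$m_z=(B-I):(\nabla_*^2\hat s+G)^z\,dx+\bar f^z\,(\sigma\,dx-dS).$$
Each term is a macroscopic function multiplied by a periodic measure of mass zero per cell. By (4.16) and Lemmas 4.4 and 5.1,
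$$\int_Z[\![m_z]\!]\,dz\le C\ell,\qquad\int_Z[\![\mathcal P_{T_0}m_z]\!]\,dz\le C\ell^{3/2}\sqrt K\,\alpha.\tag{5.5}$$
Define
$$\theta_z(t)=\int_{(t-T_0)^+}^t\mathcal P_{t-\tau}m_z(\tau)\,d\tau,\qquad s'=\hat s^z+\theta_z,\qquad v'=\bar v^z.$$
By (4.15),
$$(\partial_t+\mathcal L)s'=g':=g_z+(\hat\mu-\mu)^z-1_{\{t>T_0\}}\mathcal P_{T_0}m_z(t-T_0),\qquad-\partial_\nu s'=\bar f^z=\partial_tv'.$$

We apply (4.8) and average over $z$. The initial values contribute at most $C\sqrt K\delta$. By Lemma 4.5, (5.2) and (5.5), the sources contribute at most $C\ell^{3/2}\sqrt K\alpha$. The defect in the reaction law is $e=f_k(\bar s^z,\bar v^z,\bar c^z)-f_k(s',\bar v^z,c)$, and (4.5) gives
$$|e|\le C|c-\bar c^z|\,|\bar f^z|+Ck\big(|(\hat s-\bar s)^z|+|\theta_z|\big).$$
By (4.14), $[\![\theta_z]\!]_\Gamma\le CT_0[\![m_z]\!]$. Hence $\int_Z[\![e]\!]_\Gamma\,dz\le C(\sqrt K\delta+k\ell^2)$. Altogether,
$$\int_Z\big(\|(s-s')(t)\|+\|(v-v')(t)\|_\Gamma\big)\,dz\le C\ell^2\sqrt K\,(\sqrt k+\delta).$$

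It remains to compare $(s',v')$ with $(\bar s,\bar v)$ at a fixed time. From (4.19) we get $\|\hat s-\bar s\|+\|\nabla_*^2\hat s\|\le C\delta$. Since $|\bar f|\le Ck$ and $|G|\le C\delta^2$, it follows that
$$\int_Z\|\theta_z(t)\|\,dz\le C\ell(k+\delta).$$
Finally, insert the intermediate functions $\bar s(x+z)$ and $\bar v([x]+z)$, sum over the cells as in (4.16), and use (4.19). This gives
$$\int_Z\big(\|\hat s^z-\bar s\|+\|\langle\bar v^z\rangle-\bar v\|\big)\,dz\le C\delta+C\frac{1+\|\chi\|_\infty}L\le C\sqrt K\delta.\qquad∎$$

## 6. Fast reactions

Fix $k_*$ with $\delta\le k_*\le(2T_0+K)^{-1}$. We show that all rates $k\ge k_*$ lead to nearly the same solution.

In this section the microscopic problem is (4.2) with $(c,g)$ replaced by $(\bar c^0,g_0)$, the functions of Lemma 4.5 for $z=0$. By that lemma, (4.8) and (4.10), the replacement changes the solution by at most $C\sqrt K\delta$ in $L^1$, uniformly in $k$ and $t$. By (4.17), the modified solution satisfies
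$$\|D_hs(t)\|+\|D_hv(t)\|_\Gamma\le C|h|/L\qquad(h\in\mathbb Z^d).\tag{6.1}$$
Each of the next three lemmas holds both for this problem and for (4.3).

**Lemma 6.1.** *If $k\ge k_*$, then $\int_0^\infty\|s^+(t)\|_\infty\,dt\le C/k_*$.*

*Proof.* We have $|g_0|\le\varpi\operatorname{tr}B$, and $f\ge ak_*s$ where $s>0$. The function $\psi=\sum_i\psi_{S^{-1/2}e_i}$ satisfies $\mathcal L\psi=\operatorname{tr}B-d$ and $|\psi|\le dK$. Let $\Sigma$ be the periodic solution of
$$(\partial_t+\mathcal L)\Sigma=d\varpi+2dK|\varpi'|,\qquad\partial_\nu\Sigma+ak_*\Sigma=0,\qquad\Sigma(0)=\|s_0\|_\infty.$$
Then $\varpi(\psi+dK)+\Sigma$ is a nonnegative supersolution of the Robin problem with source $|g_0|$. Testing with the positive part of the difference shows that it bounds $s$ from above.

The Robin semigroup on $Y$ decays in $L^2$ at a rate at least $k_*/C$, because $\int_Y\varphi^2\le C(\int_Y|\nabla\varphi|^2+\int_{\Gamma_G}\varphi^2)$. It is dominated by $\mathcal P_t$, so by (4.12) its norm on $L^\infty$ is at most $Ce^{-k_*t/C}$. With (4.18),
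$$\int_0^\infty\|s^+\|_\infty\,dt\le CK+Ck_*^{-1}(1+K\delta^2)\le C/k_*.$$
For (4.3), compare with the solution of $y'+\sigma ak_*y=d\varpi$, $y(0)=\|s_0\|_\infty$. ∎

The next lemma is the main step. It needs no information on how the mineral is distributed over a grain.

**Lemma 6.2.** *Let $(s,v)$ and $(s',v')$ be the solutions for rates $k,k'\ge k_*$. Then $U(t)=\int_0^t(s-s')\,d\tau$ satisfies $|U|\le C/k_*$ everywhere.*

*Proof.* The sources and initial values coincide, so
$$(\partial_t+\mathcal L)U=0,\qquad\partial_\nu U=v'-v,\qquad U(0)=0.\tag{6.2}$$
The function $U$ is $C^1$ in time. At each time it solves an elliptic Neumann problem with Hölder continuous data, and so belongs to $C^2(F_L)\cap C^1(\bar F_L)$. For $\eta>0$ set
$$\Lambda(t)=\frac{\|v_0\|_\infty}{ak_*}+\int_0^t\big(\|s^+\|_\infty+a^{-2}\|(s')^+\|_\infty\big)\,d\tau+\eta(1+t).$$
We claim that $U<\Lambda$. Otherwise, let $t_1>0$ be the first time of contact, and $x_1$ a contact point. Then $x_1$ maximizes $U(t_1,\cdot)$, and $\partial_tU(t_1,x_1)\ge\eta$. Thus $\mathcal LU(t_1,\cdot)<0$ near $x_1$. This excludes an interior maximum, and Hopf's lemma gives $\partial_\nu U(t_1,x_1)>0$. By (6.2),
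$$v'(t_1,x_1)>0.$$
For (4.3) the same conclusion follows directly from $(\partial_t+\bar{\mathcal L})U=\sigma(v'-v)$.

Let $t_0<t_1$ be the last zero of $v'(\cdot,x_1)$ before $t_1$, and put $t_0=0$ if there is none. On $(t_0,t_1)$ the mineral is present at $x_1$, so $\partial_tv'\le k'(a^{-1}(s')^+-a(s')^-)$ there. Integrating and using $v'(t_1,x_1)>0$, we obtain
$$\int_{t_0}^{t_1}(s')^-(\tau,x_1)\,d\tau\le\frac{v'(t_0,x_1)}{ak_*}+a^{-2}\int_{t_0}^{t_1}\|(s')^+\|_\infty\,d\tau.$$
Recall that $\partial_tU\le s^++(s')^-$. If $v'(t_0,x_1)=0$, it follows that
$$(U-\Lambda)(t_1,x_1)\le(U-\Lambda)(t_0,x_1)<0.$$
Otherwise $t_0=0$, and the first term of $\Lambda$ gives $U(t_1,x_1)<\Lambda(t_1)$. Both cases contradict the contact.

Let $\eta\to0$ and apply Lemma 6.1. Exchanging the two solutions gives the lower bound. ∎

**Lemma 6.3.** *In the setting of Lemma 6.2, let $t>0$ satisfy $\vartheta:=\delta+1/t\le k_*$. Then*
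$$\|(s-s')(t)\|+\|\langle v-v'\rangle(t)\|\le C\sqrt{\vartheta/k_*}.$$
*For (4.3) this holds without the cell average.*

*Proof.* Put $\tau=(k_*\vartheta)^{-1/2}$. Both $\tau$ and $t$ are at least $1/k_*\ge2T_0+K$. We first show that
$$\|s(t+\tau')-s(t)\|\le C\tau\vartheta\qquad(0\le\tau'\le\tau).\tag{6.3}$$
By (4.7) and Fubini's theorem, there is $t_1\in(t/2,t)$ with
$$\int_{t_1-T_0}^{t_1+\tau}\big(\|f\|_\Gamma+\|g_0\|\big)\le C\tau/t.$$
Let $\varphi=s(t_1-T_0)$. By Duhamel's formula, $s(t_1+\tau')$ differs from $\mathcal P_{T_0+\tau'}\varphi$ by at most $C\tau/t$. By Lemma 4.4(ii) and (6.1), the latter differs from $\langle\varphi\rangle$ by at most $C\tau\delta$. For (4.3), the Gaussian kernel and (4.19) give the same with $\varphi$ in place of $\langle\varphi\rangle$. Therefore
$$\|s(t_1+\tau')-s(t_1)\|+\|v(t_1+\tau')-v(t_1)\|_\Gamma\le C\tau\vartheta.$$
Apply (4.8), starting at $t_1$, to the solution and its translate in time. By (4.10) and (4.17), the additional terms are at most $C\tau\delta$. This proves (6.3), and the same holds for $s'$. With Lemma 6.2,
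$$\|(s-s')(t)\|\le\frac{\|U(t+\tau)-U(t)\|}\tau+C\tau\vartheta\le C\sqrt{\vartheta/k_*}.$$

For the mineral, let $V=\langle v-v'\rangle(t)$. It is constant on cells, so (6.1) gives $\|D_hV\|\le C|h|/L$ for all $h\in\mathbb R^d$. Let $\varphi$ now be a mollification of $\operatorname{sgn}V$ on the scale $\varrho=L\sqrt{\delta/k_*}\ge1+P$. Then $|\nabla^j\varphi|\le C\varrho^{-j}$ for $j\le2$. Since $\|v-v'\|_\Gamma\le C$,
$$\|V\|\le\frac{C\varrho}L+\frac C\varrho+\frac C{L^d}\Big|\int_{\Gamma_L}(v-v')\varphi\Big|.$$
Testing (6.2) with $\varphi$ gives
$$\int_{\Gamma_L}(v-v')\varphi=-\int_{F_L}(s-s')\varphi+\int_{F_L}U(b\cdot\nabla\varphi+\Delta\varphi)-\int_{\Gamma_L}U\partial_\nu\varphi.$$
Consequently,
$$\|V\|\le C\Big(\frac\varrho L+\|(s-s')(t)\|+\frac{1+P}{k_*\varrho}\Big)\le C\sqrt{\vartheta/k_*}.$$
For (4.3), take $V=v-v'$ and use (4.19) together with $|S:\nabla^2\varphi|\le C(1+P)/\varrho$. ∎

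## 7. Passing to the limit

*Proof of Theorem 3.1.* Existence and uniqueness were shown in Section 4.1. Fix a time $t$ in pore units, and put
$$\vartheta=\delta+1/t,\qquad\eta=\ell\,(K\vartheta)^{1/4},\qquad k_*=\ell^{-2}\sqrt{\vartheta/K}.$$
Estimate (3.6) states that the error is at most $C\eta$. By (4.9), we may assume that $\eta$ is smaller than a fixed constant. Since $\vartheta/k_*=\eta^2$ and $Kk_*=\eta^2\ell^{-4}$, we then have
$$\delta\le\vartheta\le k_*\le(2T_0+K)^{-1}\le\ell^{-1}.$$

If $k\le k_*$, Lemma 5.2 gives
$$\|s(t)-\bar s(t)\|+\|\langle v\rangle(t)-\bar v(t)\|\le C\ell^2\sqrt{Kk_*}=C\eta.\tag{7.1}$$
If $k>k_*$, we use (7.1) for the two models with rate $k_*$. By Section 6, changing the rate from $k_*$ to $k$ changes the supersaturation and the averaged mineral of the microscopic model by at most $C(\sqrt{\vartheta/k_*}+\sqrt K\delta)\le C\eta$. The same holds for $\bar s$ and $\bar v$. Thus (7.1) is true for every $k$.

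By Lemma 4.5 and (4.17), $\|c-\bar c\|_\infty\le C\sqrt K\delta\le C\eta$. Since $u=c+(\Psi(c)+s)n$, returning to the original variables gives (3.6).

Now let $\mathrm{Pe}\le\varepsilon^{-\gamma}$, and let the original time be at least $\varepsilon^\gamma$. Then $\vartheta\le\varepsilon+2\varepsilon^{2-\gamma}$. In cases 1 and 2, and whenever $\gamma\le1$, we have $K\le C\ell$. In case 3 with $\gamma>1$, we have $K\le C(1+P)^{2/5}$, so that $K\vartheta\le C\varepsilon^{(12-7\gamma)/5}$. In every case $\eta\to0$. ∎

## 8. Sharpness of the condition on the Péclet number

The breakdown predicted in [3] occurs on the convective time scale $1/\mathrm{Pe}$, even when no mineral forms. We return to the original variables.

**Theorem 8.1.** *For $d=2$ and $d=3$ there are data satisfying (A.1)–(A.3), with $M$ bounded, that have the following property. If $\mathrm{Pe}=\theta\varepsilon^{-2}$ with any fixed $\theta>0$, then for every $\mathrm{Da}$,*
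$$\liminf_{\varepsilon\to0}\ \sup_{1\le\mathrm{Pe}\,t\le2}E^\varepsilon(t)>0.$$

*Proof.* Choose a solid that does not meet the slab $0\le y_2\le1/2$. Let $\mathbf q=\beta(y_2)e_1$, where $\beta\in C_c^\infty(0,1/2)$ is nonzero, satisfies $0\le\beta\le1$, and is extended periodically. Let $\bar\beta$ be its mean over $Y$. Testing the equation for $\Phi_\xi$ with $\beta$ gives
$$P|\xi_1|\int_Y(\beta-\bar\beta)^2\le C\sqrt{\lambda_\xi},$$
so $M$ is bounded.

Take $N=n=1$, $r(u)=u^+$, $v_I=0$ and $u_I=\frac12+\frac14\cos2\pi x_1$. The fluid remains undersaturated, so both problems are linear. With $\tau=t/\varepsilon^2$,
$$u=\tfrac12+\tfrac14\operatorname{Re}\big(e^{2\pi ix_1-\kappa_\varepsilon\tau}\big),\qquad\kappa_\varepsilon=2\pi i\theta\bar\beta+4\pi^2\varepsilon^2S_{11}.$$
By (3.3), $\kappa_\varepsilon$ is bounded. Suppose that the supremum in the theorem tends to zero along a subsequence. We may also assume $\kappa_\varepsilon\to\kappa$.

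Choose $\varphi\in C_c^\infty(0,1/2)$ with $\int\varphi=0$ and $\int\beta\varphi\ne0$, and extend it periodically. Equation (2.1) gives
$$\frac d{d\tau}\int_{\Omega^\varepsilon}u^\varepsilon e^{-2\pi ix_1}\varphi\Big(\frac{x_2}\varepsilon\Big)=\int_{\Omega^\varepsilon}u^\varepsilon e^{-2\pi ix_1}\big(\varphi''-2\pi i\theta\beta\varphi-4\pi^2\varepsilon^2\varphi\big)\Big(\frac{x_2}\varepsilon\Big).$$
Integrate over an interval $J\subset[1/\theta,2/\theta]$. All factors multiplying $u^\varepsilon$ are bounded, so in the limit we may replace $u^\varepsilon$ by $u$. As $u$ does not depend on $x_2$ and $\int\varphi=\int\varphi''=0$, we obtain
$$\int_0^1\beta\varphi\,dy_2\int_Je^{-\kappa\tau}\,d\tau=0$$
for every such $J$. This is impossible. ∎
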